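\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\chT{\chi_{\rm T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Accelerating fronts for arbitrary chemotactic sensitivity]{Accelerating fronts in a chemotaxis-growth system with arbitrary sensitivity: exact location and the Turing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic-elliptic Keller-Segel system with logistic source on the line, for initial functions that decay more slowly than any exponential. Wang and Xu located the accelerating level sets up to a time shift $o(t)$ when chemotaxis is weak, and left the case of strong chemotaxis open. We show that for every sensitivity, attractive or repulsive, the front has an explicit logistic profile that does not depend on the sensitivity. For regular tails we find its position up to a distance that tends to zero. Behind the front the sensitivity does matter. Below the Turing threshold the logistic profile is valid uniformly in a whole region $x\ge ct$. Above it, there are monotone algebraic tails for which patterns appear at exponentially large distances, and the estimate of Wang and Xu fails. We also characterize the parameters for which their estimate holds on the whole line.
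\end{abstract}
\maketitle

\section{Introduction}

Cells that follow the gradient of a chemical they secrete tend to aggregate, while cells that proliferate invade empty territory. The mathematical study of chemotactic invasion goes back to Keller and Segel \cite{KS}. A basic model containing both effects is the Keller-Segel system with logistic source \cite{TW,PH}. We consider its parabolic-elliptic version on the line,
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&u_t=u_{xx}-\chi(uv_x)_x+u(a-bu),&&x\in\R,\ t>0,\\
&0=v_{xx}-\lambda v+\mu u,&&x\in\R,\ t>0,\\
&u(x,0)=u_0(x),&&x\in\R.
\end{aligned}\right.
\end{equation}
Here $u$ is the cell density, $v$ is the chemical concentration, and $a,b,\lambda,\mu>0$. The sensitivity $\chi$ is any real number, positive for attraction and negative for repulsion. Let $C^b_{\rm unif}(\R)$ be the space of bounded uniformly continuous functions, with the supremum norm $\|\cdot\|$. We consider front-like initial functions,
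\begin{equation}\label{front}
u_0\in C^b_{\rm unif}(\R),\qquad u_0>0,\qquad \liminf_{x\to-\infty}u_0(x)>0,\qquad \lim_{x\to+\infty}u_0(x)=0,
\end{equation}
and follow the level sets $E_\omega(t)=\{x: u(x,t)=\omega\}$, $0<\omega<a/b$.

For $\chi=0$, \eqref{sys} is the Fisher-KPP equation, whose level sets have a finite speed when $u_0$ decays exponentially \cite{KPP,AW}. Hamel and Roques \cite{HR} considered the slowly decaying functions defined by
\begin{equation}\label{slow}
u_0\in C^2([\xi_0,\infty)),\qquad u_0'\le0\ \text{ on }[\xi_0,\infty),\qquad u_0''/u_0\to0\ \text{ as }x\to+\infty .
\end{equation}
They proved that the level sets accelerate, and that for all $\omega\in(0,a/b)$, $\epsilon\in(0,a)$ and $\gamma_1,\gamma_2>0$,
\begin{equation}\label{WX}
E_\omega(t)\subseteq u_0^{-1}\big([\gamma_1e^{-(a+\epsilon)t},\gamma_2e^{-(a-\epsilon)t}]\big)\qquad\text{for all large }t.
\end{equation}
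For tails heavier than $e^{-\sqrt x}$, Henderson \cite{He} showed that the solution follows the logistic ordinary differential equation, and found the leading constant in the position. Almost periodic media are treated in \cite{LXZ}.

For $\chi\ne0$ the system has no comparison principle. Travelling waves and spreading speeds for fast decaying data are studied in \cite{NPR,SS,SSX,HH}. For slowly decaying data the closest result is that of Wang and Xu \cite{WX}: if $0<\chi\mu<b/2$ and $u_0$ satisfies \eqref{front} and \eqref{slow}, then the level sets accelerate and \eqref{WX} holds. They left open whether stronger chemotaxis affects the propagation. We answer this question, separately for the front and for the region behind it.

We allow a wider class of data. Call a bounded continuous function $f>0$ \emph{moderate} if for each $\eps>0$ there is $C_\eps\ge1$ such that
\begin{equation}\label{mod}
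f(x+y)\le C_\eps e^{\eps|y|}f(x)\qquad\text{for all }x,y\in\R.
\end{equation}
Functions satisfying \eqref{front} and \eqref{slow} are moderate (Lemma \ref{lem:mod}). So is any continuous function lying between two positive multiples of such a function, so neither monotonicity nor smoothness is needed. With $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, define
\[
U(\cdot,t)=e^{at}\,G_t*u_0,\qquad P=\frac{aU}{a+b(1-e^{-at})U}.
\]
Neither function depends on $\chi$, $\lambda$ or $\mu$. A \emph{selection} at level $\omega$ is a map $t\mapsto x(t)\in E_\omega(t)$ defined for large $t$. It is a \emph{front selection} if $U(x(t),t)$ stays bounded as $t\to\infty$.

\begin{theorem}\label{th1}
Let $\chi\in\R$, and let $u_0$ be moderate and satisfy \eqref{front}. Then the solution of \eqref{sys} is global and bounded, and the following hold.
\begin{itemize}
\item[(i)] There are $C,n>0$ and a bounded function $q$ with $q(+\infty)=0$ such that
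\[
C^{-1}P\le u\le CP,\qquad |u-P|\le q(t)\,U^2(1+U)^n\qquad\text{on }\R\times[0,\infty).
\]
\item[(ii)] Let $\omega\in(0,a/b)$. For large $t$ the set $E_\omega(t)$ has a largest element $X_\omega(t)$, and $X_\omega$ is a front selection. Every front selection satisfies, as $t\to\infty$,
\begin{equation}\label{loc}
U(x(t),t)\to\frac{a\omega}{a-b\omega},\qquad u_0(x(t))=e^{-at+o(t)},\qquad \frac{x(t)}t\to+\infty.
\end{equation}
\item[(iii)] Suppose also that
\begin{equation}\label{reg}
u_0\text{ is }C^2\text{ and }u_0'<0\text{ for large }x,\qquad u_0''/u_0'\to0\ \text{ as }x\to+\infty.
\end{equation}
Then for large $t$ the equation $P(\cdot,t)=\omega$ has a unique root $Y_\omega(t)$, and every front selection satisfies $x(t)-Y_\omega(t)\to0$.
\item[(iv)] There is $\omega_0>0$ such that every selection at a level $\omega<\omega_0$ is a front selection.
\end{itemize}
\end{theorem}

If every selection at level $\omega$ is a front selection, then \eqref{loc} holds uniformly on $E_\omega(t)$, and \eqref{WX} follows. Thus \eqref{WX} holds for all $\chi$ at low levels. At higher levels, $E_\omega(t)$ may contain further points behind the front. This is governed by the Turing threshold
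\[
\chT=\frac b\mu\Big(1+\sqrt{\lambda/a}\Big)^2,
\]
above which the constant state $u=a/b$ is linearly unstable.

\begin{theorem}\label{th2}
\begin{itemize}
\item[(i)] Let $\chi<\chT$, and let $u_0$ be as in Theorem \ref{th1}. There is $c>0$ such that
\[
\sup_{x\ge ct}|u(x,t)-P(x,t)|\to0\qquad\text{as }t\to\infty.
\]
Hence, for every $\omega\in(0,a/b)$, every selection with $x(t)\ge ct$ is a front selection, and \eqref{WX} holds for $E_\omega(t)\cap[ct,\infty)$.
\item[(ii)] Let $\chi>\chT$ and $p>0$. There are $u_0$ satisfying \eqref{front} and \eqref{slow}, with $x^pu_0(x)$ tending to a positive limit, constants $\rho,k>0$ and $\theta\in(0,a/p)$, and sequences $t_j\to\infty$ and $x_j=e^{\theta t_j+O(1)}$, such that
\[
\Big|u(x,t_j)-\frac ab-\rho\cos k(x-x_j)\Big|\le\frac\rho2\qquad\text{for }|x-x_j|\le t_j.
\]
Hence, for $\omega$ close to $a/b$ and $\epsilon$ small, \eqref{WX} fails for $E_\omega(t)\cap[ct,\infty)$, whatever $c$ is.
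\end{itemize}
\end{theorem}

The last theorem concerns the whole line. An \emph{entire solution} is a bounded nonnegative solution of the two equations in \eqref{sys} defined for all $(x,t)\in\R^2$.

\begin{theorem}\label{th3}
For given parameters, the following are equivalent.
\begin{itemize}
\item[(a)] The only entire solution with $\inf u>0$ is $u\equiv a/b$.
\item[(b)] $\|u(\cdot,t)-P(\cdot,t)\|\to0$ for every moderate $u_0$ satisfying \eqref{front}.
\item[(c)] \eqref{WX} holds for all $\omega,\epsilon,\gamma_1,\gamma_2$ and every $u_0$ satisfying \eqref{front} and \eqref{slow}.
\end{itemize}
They hold if $-\infty<\chi\mu/b<\max\{\frac12,\,4\sqrt{\lambda/a}\}$, and they fail if $\chi>\chT$. If $\lambda\ge144a$, they also fail for all $\chi<\chT$ close enough to $\chT$.
\end{theorem}

\noindent{\bf Main proof ideas.} Barriers built from the linearized growth and from the logistic equation come from \cite{HR,He}. Wang and Xu \cite{WX} handle the drift by bounding it by a constant. We instead keep the nonlocal terms, and use barriers whose logarithm varies so slowly in $x$ that the chemical they produce is at most a constant times the barrier itself. This gives $u\le CU$ for every $\chi$. A barrier for $|u-P|$ that contains a high power of $1+U$ then absorbs any instability behind the front. Theorem \ref{th2}\,(i) follows by truncating $u_0$ and using the finite speed at which perturbations travel. For Theorem \ref{th2}\,(ii) we hide very small oscillations in a monotone tail and follow their growth by a bootstrap argument of Guo-Strauss type \cite{GS}.

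\begin{remark}
Theorem \ref{th1} includes $\chi=0$. So under \eqref{reg}, the distance between the front of \eqref{sys} and the Fisher-KPP front with the same initial function tends to zero, for every $\chi$. Condition \eqref{reg} holds for all the examples listed in \cite{WX}. For three of them, Taylor's formula gives $G_t*u_0-u_0=O(t|u_0''|)=o(|u_0'|)$ at $x=Y_\omega(t)$. With $D(t)=(\frac1\omega-\frac ba)e^{at}+\frac ba$, this yields the following formulas, valid for all $\chi\in\R$.
\begin{itemize}
\item[(i)] If $u_0=Ce^{-px^\alpha}$ for large $x$, $0<\alpha<\frac12$, then $X_\omega(t)=\big(p^{-1}\ln(CD(t))\big)^{1/\alpha}+o(1)$.
\item[(ii)] If $u_0=Cx^{-p}$ for large $x$, then $X_\omega(t)=(CD(t))^{1/p}+o(1)$.
\item[(iii)] If $u_0=C(\ln x)^{-p}$ for large $x$, then $X_\omega(t)=\exp\big((CD(t))^{1/p}\big)+o(1)$.
\end{itemize}
In these cases \eqref{WX} gives only the leading term of $X_\omega$, $\ln X_\omega$ and $\ln\ln X_\omega$, respectively.
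\end{remark}

\begin{remark}
For $\lambda=a$, the estimate \eqref{WX} holds for all data when $\chi\mu<4b$ and fails for some data when $\chi\mu>4b$; the range in \cite{WX} is $0<\chi\mu<b/2$. The last statement of Theorem \ref{th3} shows that the restriction $x\ge ct$ in Theorem \ref{th2}\,(i) cannot be dropped in general. We do not treat the borderline value $\chi=\chT$, and for $\lambda\neq a$ we do not find the exact range of $\chi$ in which (a) holds.
\end{remark}

Section 2 contains the preparatory results. Theorem \ref{th1} is proved in Section 3, and Theorems \ref{th2} and \ref{th3} in Section 4.

\section{Preparatory results}

Writing the solution as $\big(\frac abu(\sqrt a\,x,at),\frac\mu bv(\sqrt a\,x,at)\big)$ reduces \eqref{sys} to the case $a=b=\mu=1$, with $\chi,\lambda$ replaced by $\chi\mu/b$, $\lambda/a$. We use this normalization from now on, so that $\chT=(1+\sqrt\lambda)^2$. With $K(x)=e^{-\sqrt\lambda|x|}/(2\sqrt\lambda)$ we have $\int K=1/\lambda$, $|K'|=\sqrt\lambda K$, and
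\begin{equation}\label{eq}
\begin{gathered}
u_t=u_{xx}-\chi v_xu_x+u(1-u-\chi v_{xx}),\\
v=K*u,\qquad |v_x|\le\sqrt\lambda\,v,\qquad v_{xx}=\lambda v-u.
\end{gathered}
\end{equation}
Put $\delta_0=\min\{1,\sqrt\lambda/2\}$. Since $\int K(y)e^{\delta_0|y|}dy\le2/\lambda$,
\begin{equation}\label{Kf}
K*f\le2f/\lambda\qquad\text{if $f>0$ and $\ln f$ is $\delta_0$-Lipschitz.}
\end{equation}
In the same way, $K*f\le Cf$ if $f$ is moderate.

For $0\le u_0\in C^b_{\rm unif}(\R)$ there is a unique maximal nonnegative classical solution. It is continuous in time with values in $C^b_{\rm unif}(\R)$, it is global unless $\|u(t)\|$ blows up, and it satisfies
\begin{equation}\label{duh}
u(t)=G_{t-s}*u(s)+\int_s^tG_{t-\tau}*\big[-\chi(uv_x)_x+u-u^2\big](\tau)\,d\tau .
\end{equation}
See \cite[Theorem 1.1]{SS}; the proof is a fixed point argument in which the sign of $\chi$ plays no role. Boundedness in one dimension is known (see the discussion in \cite{HH}). We include a proof because we need a uniform constant.

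\begin{lemma}\label{lem:bd}
{\rm(i)} The solution is global and $0\le u\le L$, where $L$ depends only on $\chi$, $\lambda$ and an upper bound for $\|u_0\|$.

{\rm(ii)} There are $C,N>0$, depending only on $\chi,\lambda,L$, such that any two solutions bounded by $L$ satisfy
\begin{equation}\label{speed}
|u(x,t)-\hat u(x,t)|\le Ce^{Nt}\sup_{y\in\R}e^{-\delta_0|x-y|}|u_0(y)-\hat u_0(y)|.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\varphi(x)=1/\cosh(\delta(x-x_0))$ with $0<\delta\le\delta_0$, so that $|\varphi'|\le\delta\varphi$ and $|\varphi''|\le\delta^2\varphi$. By $v^2\le\lambda^{-1}K*u^2$ and \eqref{Kf}, we have $\int\varphi v^2\le2\lambda^{-2}\int\varphi u^2$. Hence, for $\delta$ small,
\[
\frac d{dt}\int\varphi u\le2\int\varphi u-\Big(1-|\chi|\delta\sqrt{2/\lambda}\Big)\int\varphi u^2\le2\int\varphi u-\frac{(\int\varphi u)^2}{2\int\varphi}.
\]
Thus $\int\varphi u\le\max\{\|u_0\|,4\}\int\varphi$ for every $x_0$. It follows that $|v_x|\le C$, and that $\|G_\tau*u(s)\|\le C(\tau)$ for each $\tau>0$. Using \eqref{duh} with $s=\max\{t-\tau,0\}$ and $u-u^2\le\frac14$, we get
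\[
\|u(t)\|\le\|u_0\|+C(\tau)+\tau/4+C\sqrt\tau\sup_{[0,t]}\|u\|.
\]
Choosing $\tau$ with $C\sqrt\tau\le\frac12$ proves (i).

(ii) Fix $x$ and use the norm $\sup_ye^{-\delta_0|x-y|}|f(y)|$. Convolution with $K'$, $G_t$ and $\partial_xG_t$ has operator norm at most $C$, $2e^t$ and $Ct^{-1/2}e^{2t}$, respectively. Also $uv_x-\hat u\hat v_x=(u-\hat u)v_x+\hat u\,K'*(u-\hat u)$. By \eqref{duh}, the norm $m(t)$ of $(u-\hat u)(t)$ satisfies
\[
m(t)\le2e^tm(0)+C\int_0^t\big(1+(t-s)^{-1/2}\big)e^{2(t-s)}m(s)\,ds .
\]
The singular Gronwall inequality gives \eqref{speed}.
\end{proof}

The coefficients in \eqref{eq} are therefore bounded, and interior parabolic estimates give the following compactness property. If $u_j$ are solutions with a common bound and $t_j\ge1$, then a subsequence of $u_j(\cdot+x_j,\cdot+t_j)$ converges in $C^{2,1}_{\rm loc}(\R\times(-1,\infty))$ to a solution, and the corresponding $v_j$ converge as well. If $t_j\to\infty$, the limit can be taken to be an entire solution.

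The next lemma replaces the comparison principle. Its last term allows for nonlocal errors.

\begin{lemma}\label{lem:cp}
Let $0\le t_0<t_1$, and let $y$ be bounded and continuous on $\R\times[t_0,t_1]$ with $y(\cdot,t_0)\le0$. Suppose that on the set $\{y>0\}$ the function $y$ is $C^{2,1}$ and
\[
y_t-y_{xx}\le C|y_x|+C(1+t^{-1/2})\|y_+(\cdot,t)\|.
\]
Then $y\le0$.
\end{lemma}

\begin{proof}
Let $I(t)=C\int_{t_0}^t(1+s^{-1/2})ds$. By subdividing $[t_0,t_1]$ we may assume $I(t_1)\le\frac12$. Let $M=\sup y_+$ and $\eps>0$. Suppose that $y-MI(t)-\eps e^{(C+3)t}(1+x^2)$ is positive somewhere. Then it has a positive maximum, at a point where $y>0$ and $t>t_0$. There $|y_x|\le\eps e^{(C+3)t}(1+x^2)$ and
\[
y_t-y_{xx}\ge MI'(t)+(C+1)\eps e^{(C+3)t}(1+x^2),
\]
which contradicts the hypothesis. Letting $\eps\to0$ gives $M\le M/2$, so $M=0$.
\end{proof}

\begin{lemma}\label{lem:mod}
Let $f$ be moderate.
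\begin{itemize}
\item[(i)] $G_t*f$ satisfies \eqref{mod} with the same constants, and for all $\eps,t>0$,
\[
(2C_\eps)^{-1}e^{-\eps^2t}f\le G_t*f\le2C_\eps e^{\eps^2t}f.
\]
\item[(ii)] $|\partial_xG_t|*f\le\eta(t)\,G_t*f$. Here $\eta$ is continuous and nonincreasing, depends only on the constants $C_\eps$, and satisfies $\eta(t)\le C(1+t^{-1/2})$ and $\eta(+\infty)=0$.
\end{itemize}
Moreover, every $u_0$ satisfying \eqref{front} and \eqref{slow} is moderate.
\end{lemma}

\begin{proof}
(i) The first claim is immediate. The bounds follow from $\int G_te^{\eps|y|}\le2e^{\eps^2t}$ and, by Jensen's inequality, $\int G_te^{-\eps|y|}\ge e^{-\eps\sqrt{2t}}\ge\frac12e^{-\eps^2t}$.

(ii) Fix $x$ and consider the probability measure $d\nu=G_t(y)f(x-y)dy/(G_t*f)(x)$. By (i), $d\nu\le2C_\eps^2e^{\eps^2t+\eps|y|}G_t(y)dy$. Since $e^{y^2/8t}G_t=\sqrt2\,G_{2t}$, we get $\int e^{y^2/8t}d\nu\le6C_\eps^2e^{3\eps^2t}$. By Jensen's inequality,
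\[
\Big(\int\frac{|y|}{2t}\,d\nu\Big)^2\le\frac2t\int\frac{y^2}{8t}\,d\nu\le\frac{2\ln(6C_\eps^2)}t+6\eps^2 .
\]
As $|\partial_xG_t(y)|=|y|G_t(y)/2t$, we may define $\eta(t)^2$ as the infimum over $\eps$ of the right side. This infimum is concave in $1/t$, hence continuous.

Finally, \eqref{front} and \eqref{slow} imply $u_0'/u_0\to0$ at $+\infty$; see \cite{HR} or \cite[Lemma 2.3]{WX}. So for each $\eps$ there is $R$ such that $\ln u_0$ is bounded on $(-\infty,R]$ and $\eps$-Lipschitz on $[R,\infty)$. This gives \eqref{mod}.
\end{proof}

In terms of $w=u-1$, the system reads $w_t=\mathcal Lw+\mathcal N(w)$, where
\[
\mathcal Lw=w_{xx}+\chi(w-\lambda K*w)-w,\qquad \mathcal N(w)=-\chi(w\,K'*w)_x-w^2 .
\]
The symbol of $\mathcal L$ is
\[
\sigma(k)=-k^2-1+\frac{\chi k^2}{\lambda+k^2}.
\]
The minimum of $(1+k^2)(\lambda+k^2)/k^2$ is $\chT$, attained at $k^2=\sqrt\lambda$. Hence $\sigma_*:=\max\sigma$ has the sign of $\chi-\chT$.

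\begin{lemma}\label{lem:sg}
For each $\sigma'>\sigma_*$ there is $C$ such that, for all $t>0$ and bounded $f$,
\[
\|e^{t\mathcal L}f\|\le Ce^{\sigma't}\|f\|,\qquad \|e^{t\mathcal L}f_x\|\le C(1+t^{-1/2})e^{\sigma't}\|f\|.
\]
\end{lemma}

\begin{proof}
The operator $\mathcal L-\partial_x^2$ is bounded on $L^\infty$ and commutes with $\partial_x$. This gives both estimates for $t\le1$. For $t\ge1$ we have $e^{t\sigma(k)}\le Ce^{\sigma_*t-k^2}$ and $|\sigma'(k)|\le C(1+|k|)$ for the derivative of the symbol. So the kernel of $e^{t\mathcal L}$ has $L^1$ norm at most $C\|e^{t\sigma}\|_{H^1}\le Cte^{\sigma_*t}$. The second estimate follows by writing $e^{t\mathcal L}=e^{(t-1)\mathcal L}e^{\mathcal L}$.
\end{proof}

\section{Acceleration of propagation}

Let $u_0\in C^b_{\rm unif}(\R)$ be moderate. In our normalization,
\[
U=e^tG_t*u_0,\qquad P=\frac U{1+\beta U},\qquad \beta(t)=1-e^{-t}.
\]
In Lemmas \ref{lem:up} and \ref{lem:main}, all constants depend only on $\chi$, $\lambda$, an upper bound for $\|u_0\|$, and the constants in \eqref{mod} of the moderate functions involved. Since $1/P=1/U+\beta$ and $U\le e^t\|u_0\|$,
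\begin{equation}\label{PU}
\frac U{1+U}\le P\le\min\{U,\max\{1,\|u_0\|\}\}.
\end{equation}
Given $\eps>0$, choose $\tau$ with $\eta(\tau)\le\eps$. By Lemma \ref{lem:mod}, a suitable multiple $\tilde U(x,t)$ of $U(x,t+\tau)$ satisfies, on $\R\times[0,\infty)$,
\begin{equation}\label{shift}
\tilde U_t=\tilde U_{xx}+\tilde U,\qquad |\tilde U_x|\le\eps\tilde U,\qquad U\le\tilde U\le C(\eps)U.
\end{equation}

We begin with the upper bound.

\begin{lemma}\label{lem:up}
We have $u+v\le C\min\{U,1\}$ on $\R\times[0,\infty)$.
\end{lemma}

\begin{proof}
Let $d=4|\chi|+1$. Choose $\eps$ with $(1+dL)\eps\le\delta_0$ and $2d(1+dL)\eps^2\le1$, and take $\tilde U$ as in \eqref{shift}. Define
\[
W=\frac{\tilde U}{1-d\tilde U}\quad\text{if }\tilde U\le\frac L{1+dL},\qquad W=L\quad\text{otherwise}.
\]
Then $\min\{\tilde U,L\}\le W\le(1+dL)\tilde U$. Where $W<L$, we have $W_x/W=(1+dW)\tilde U_x/\tilde U$ and
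\[
W_t-W_{xx}=W+dW^2-2d(1+dW)W^2\big(\tilde U_x/\tilde U\big)^2\ge W+4|\chi|W^2.
\]
In particular $\ln W$ is $\delta_0$-Lipschitz in $x$, so $\lambda K*W\le2W$.

Let $y=u-W$ and $m(t)=\|y_+(\cdot,t)\|\le L$. Then $y(\cdot,0)\le0$, $u\le W+m$ and $\lambda v\le2W+m$. At a point where $y>0$ we have $W<L$ and $|v_xW_x|\le\frac12\lambda vW\le W^2+Cm$. Therefore
\begin{align*}
u_t-u_{xx}&=-\chi v_xy_x-\chi v_xW_x+u-u^2+\chi u(u-\lambda v)\\
&\le C|y_x|+W+4|\chi|W^2+Cm .
\end{align*}
So $y_t-y_{xx}\le C|y_x|+Cm$, and Lemma \ref{lem:cp} gives $u\le W$. Then also $\lambda v\le2W$.
\end{proof}

The following estimate is the main step. The weight $g$ measures the local oscillation of $u_0$.

\begin{lemma}\label{lem:main}
Let $g$ be moderate, with $|u_0(x+y)-u_0(x)|\le g(x)$ whenever $|y|\le1$. Let $Q=e^tG_t*g$. There are $n>0$ and a bounded function $q$ with $q(+\infty)=0$ such that
\begin{equation}\label{main}
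|u-P|\le q(t)\,UQ\,(1+U)^n\qquad\text{on }\R\times[0,\infty).
\end{equation}
\end{lemma}

\begin{proof}
We take one function $\eta$ in Lemma \ref{lem:mod} for both $u_0$ and $g$.

\emph{Step 1. The residual of $P$.} Summing over unit steps gives $|u_0(x-y)-u_0(x)|\le Ce^{|y|}g(x)$ for all $y$. Since $\int\partial_xG_t=0$, it follows that $|U_x|\le Ct^{-1/2}g\le Ct^{-1/2}Q$ for $t\le1$. For $t>1$ we convolve $U_x(\cdot,1)$ with $e^{t-1}G_{t-1}$ and with its derivative, and apply Lemma \ref{lem:mod} to $Q(\cdot,1)$. Altogether,
\begin{equation}\label{der}
|U_x|\le\eta(t)U,\qquad |U_x|\le C(1+t^{-1/2})Q,\qquad |U_{xx}|\le C\eta(t-1)Q\ \ (t\ge2).
\end{equation}
Differentiating $P$, we find
\[
|P_x|\le|U_x|,\qquad |P_x|\le\eta P,\qquad |P_{xx}|\le|U_{xx}|+2\eta|U_x|.
\]
Let $V=K*P$. A direct computation gives
\[
r:=P_t-P_{xx}+\chi(PV_x)_x-P(1-P)=\frac{2\beta U_x^2}{(1+\beta U)^3}+\chi P_xV_x+\chi PV_{xx}.
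\]
For $t\le2$ we use $\beta\le t$, $V_x=K'*P$ and $V_{xx}=K'*P_x$, and obtain $|r|\le Ct^{-1/2}UQ$. For $t\ge2$ we use $V_x=K*P_x$ and $V_{xx}=K*P_{xx}$, and obtain $|r|\le C\eta(t-1)UQ$. Thus $|r|\le\eta_1(t)UQ$, where $\eta_1$ is continuous on $(0,\infty)$, is $O(t^{-1/2})$ near $0$, and tends to $0$ at infinity.

\emph{Step 2. The equation for the error.} The function $z=u-P$ vanishes at $t=0$ and satisfies
\[
\mathcal Mz:=z_t-z_{xx}+\chi v_xz_x-z=-(u+P+\chi v_{xx})z-\chi P_x\,K'*z-\chi P(\lambda K*z-z)-r .
\]
Put $\Phi(s)=s/(1+s)$. By Lemma \ref{lem:up} and \eqref{PU}, each of $u$, $P$ and $|v_{xx}|$ is at most $C\Phi(U)$. Hence
\begin{equation}\label{zineq}
|\mathcal Mz|\le C_1(1+t^{-1/2})\Phi(U)\big(|z|+K*|z|\big)+\eta_1UQ .
\end{equation}

\emph{Step 3. The barrier.} Let $C_2=C_1(1+2/\lambda)$ and $n=2C_2$. Choose $\eps$ so small that
\[
(n+2)\eps\le\delta_0,\qquad (n+2)^2\eps^2+(n+2)\eps|\chi|\sup|v_x|\le\tfrac12 .
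\]
Let $\tilde U$ be as in \eqref{shift}, let $\tilde Q$ be obtained from $Q$ in the same way, and set $Z=\tilde U\tilde Q(1+\tilde U)^n$. Then
\[
(\partial_t-\partial_x^2)\ln Z\ge2+n\Phi(\tilde U),\qquad |(\ln Z)_x|\le(n+2)\eps .
\]
Since $\tilde U\ge U$, these give
\[
\mathcal MZ\ge\big(\tfrac12+2C_2\Phi(U)\big)Z,\qquad K*Z\le2Z/\lambda,\qquad Z\ge UQ.
\]
Let $\kappa(t)=t^{-1/2}e^{1-t}$, so that $(1+t^{-1/2})\Phi(U)\le2\Phi(U)+\kappa(t)$. Define $q$ by
\[
q'=(C_2\kappa-\tfrac12)q+\eta_1,\qquad q(0)=0.
\]
As $\kappa$ is integrable, $q$ is nonnegative, bounded and tends to $0$. Moreover,
\begin{align*}
\mathcal M(qZ)&\ge C_2\big(\kappa+2\Phi(U)\big)qZ+\eta_1Z\\
&\ge C_1(1+t^{-1/2})\Phi(U)\big(qZ+K*(qZ)\big)+\eta_1UQ .
\end{align*}
Let $y=|z|-qZ$. Where $y>0$ we have $z\ne0$, so $y$ is $C^{2,1}$ there. Subtracting the last inequality from \eqref{zineq} gives $\mathcal My\le C(1+t^{-1/2})\|y_+(\cdot,t)\|$ on this set. By Lemma \ref{lem:cp}, $|z|\le qZ$. This is \eqref{main}, after multiplying $q$ by a constant.
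\end{proof}

By \eqref{mod}, a constant multiple of $u_0$ is always an admissible weight $g$. Hence
\begin{equation}\label{main0}
|u-P|\le q(t)\,U^2(1+U)^n .
\end{equation}
Next we prove the lower bound. The observation that $v$ is small wherever $u$ is small is used in \cite{HH,SSX}.

\begin{lemma}\label{lem:low}
We have $u\ge C^{-1}\min\{U,1\}$ on $\R\times[0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{main0} and $|P-U|\le U^2$, there is $s_0\in(0,1)$ such that $u\ge U/2$ wherever $U\le s_0$.

Take $\tilde U$ as in \eqref{shift} with $\eps=1$. For $c$ small and $N_1$ large, \eqref{eq} shows that $y=ce^{-N_1t}\tilde U-u$ satisfies the hypotheses of Lemma \ref{lem:cp}. So $u\ge c_1U$ for $0\le t\le1$, with $c_1>0$.

We claim that there is $m>0$ such that $1-u-\chi v_{xx}\ge0$ whenever $u\le m$ and $t\ge1$. Otherwise there are points $(x_j,t_j)$, $t_j\ge1$, at which $u\to0$ while $v$ stays away from $0$. A limit of the translates of $u$ by $(x_j,t_j)$ is a nonnegative solution that vanishes at the origin. By the strong maximum principle it vanishes on $\R\times\{0\}$. Then $v(x_j,t_j)\to0$ along a subsequence, which is a contradiction.

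Let $m_1=\min\{m,s_0/2,c_1s_0\}$ and $y=m_1\min\{U/s_0,1\}-u$. Then $y(\cdot,1)\le0$. Where $y>0$ and $t>1$, we have $U>s_0$ and $u<m$. There $y=m_1-u$ locally, and \eqref{eq} gives $y_t-y_{xx}\le C|y_x|$. Lemma \ref{lem:cp} yields $y\le0$ for $t\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Part (i) follows from Lemmas \ref{lem:bd}, \ref{lem:up} and \ref{lem:low}, with \eqref{PU} and \eqref{main0}. Part (iv) follows from Lemma \ref{lem:low}, which shows that $U<1$ wherever $u<1/C$.

(ii) By \eqref{front}, \eqref{mod} and Lemma \ref{lem:mod}\,(i), $U(x,t)\to0$ as $x\to+\infty$ for fixed $t$, and for every $\eps>0$,
\begin{equation}\label{Ulow}
U(x,t)\ge c(\eps)\,e^{t/2-\eps\max\{x,0\}}.
\end{equation}
Let $M=2\omega/(1-\omega)$. For large $t$ there are points where $U=M$, and $u>\omega$ at all of them by \eqref{main0}. Also $u\le CU\to0$ as $x\to+\infty$. So $E_\omega(t)$ has a largest element $X_\omega(t)$, and $u<\omega$ to its right. If $U(X_\omega(t),t)>M$, there would be a point to its right with $U=M$, which is impossible. Thus $X_\omega$ is a front selection.

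For any front selection, \eqref{main0} gives $P(x(t),t)\to\omega$, that is, $U(x(t),t)\to\omega/(1-\omega)$. The other two statements in \eqref{loc} follow from Lemma \ref{lem:mod}\,(i) and \eqref{Ulow}.

(iii) Choose $\xi$ such that $u_0'<0$ and $|u_0''|\le|u_0'|$ on $[\xi-1,\infty)$. Let $g_0(x)=|u_0'(\max\{x,\xi\})|$. Then $g_0\le e\|u_0\|$, and $g_0$ is moderate by \eqref{reg}. A large multiple of $g_0$ is an admissible weight in Lemma \ref{lem:main}. So \eqref{main} holds with $Q=e^tG_t*g_0$.

Let $u_1(x)=u_0(\max\{x,\xi\})$. Both $u_0-u_1$ and $u_1'+g_0$ are bounded and vanish on $(\xi,\infty)$. Hence, for $t\ge1$ and $x\ge\xi+t$,
\[
|U_x+Q|\le Ce^te^{-(x-\xi)^2/4t}\le Ce^te^{-(x-\xi)/4}.
\]
In the same region $Q\ge ce^te^{-(x-\xi)/8}$, by \eqref{mod} and Lemma \ref{lem:mod}\,(i). Therefore $U_x\le-Q/2$ on $[\xi+t,\infty)$ for large $t$.

By \eqref{Ulow}, this half-line contains $x(t)$ and all roots of $P(\cdot,t)=\omega$ when $t$ is large. So there is exactly one root $Y_\omega(t)$. Between $x(t)$ and $Y_\omega(t)$ the function $U$ is monotone and therefore bounded, so $P_x\le-cQ$ there. Since $Q(\cdot,t)$ is moderate uniformly in $t$,
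\[
c\min\{1,|x(t)-Y_\omega(t)|\}\,Q(x(t),t)\le|P(x(t),t)-\omega|\le Cq(t)\,Q(x(t),t).
\]
The second inequality is \eqref{main}, because $u(x(t),t)=\omega$. Hence $x(t)-Y_\omega(t)\to0$.
\end{proof}

\section{The region behind the front}

We first treat sensitivities below the Turing threshold.

\begin{lemma}\label{lem:loc}
Let $\chi<\chT$. There is $\rho_1>0$ such that an entire solution with $|u-1|\le\rho_1$ for $t\le0$ equals $1$ for $t\le0$.
\end{lemma}

\begin{proof}
Let $w=u-1$ and $M=\sup_{t\le0}\|w(t)\|$. By Lemma \ref{lem:sg} with $\sigma_*<\sigma'<0$, we have $w(t)=\int_{-\infty}^te^{(t-s)\mathcal L}\mathcal N(w(s))\,ds$, and so $M\le CM^2$. Take $\rho_1<1/C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}\,{\rm(i)}]
For $h>0$, let $u^h,U^h,P^h$ correspond to the initial function $u_0^h=\min\{u_0,h\}$. This function satisfies \eqref{mod} with the same constants as $u_0$. So $L$, $n$ and $q$ can be chosen independently of $h$. Fix $\rho\in(0,\rho_1]$. We claim that, for small $h$,
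\begin{equation}\label{small}
\|u^h(t)-P^h(t)\|<\rho\qquad\text{for all }t\ge0.
\end{equation}
Suppose not. The norm is continuous in $t$ and vanishes at $t=0$. So there are $h_j\to0$ and first times $t_j$ at which it equals $\rho$. Choose $x_j$ with $|u^{h_j}-P^{h_j}|(x_j,t_j)\ge\rho/2$, and put $U_j=U^{h_j}(x_j,t_j)$. By \eqref{main0},
\[
\rho/2\le q(t_j)\,U_j^2(1+U_j)^n,\qquad U_j\le h_je^{t_j}.
\]
Since $q$ is bounded, $t_j\to\infty$. Since $q(t_j)\to0$, it follows that $U_j\to\infty$. By Lemma \ref{lem:mod}\,(i), $P^{h_j}(\cdot+x_j,\cdot+t_j)\to1$ locally uniformly. A limit of the translates of $u^{h_j}$ is then an entire solution $u^*$ with $|u^*-1|\le\rho$ for $t\le0$ and $|u^*(0,0)-1|\ge\rho/2$. This contradicts Lemma \ref{lem:loc} and proves \eqref{small}.

Fix such an $h$. Then $u_0^h=u_0$ on some half-line $[R,\infty)$. By \eqref{speed} and $|P-P^h|\le|U-U^h|$,
\[
|u-u^h|+|P-P^h|\le Ce^{(N+2)t-\delta_0(x-R)}\qquad\text{for }x\ge R.
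\]
The number $c=(N+3)/\delta_0$ does not depend on $\rho$, and $\limsup_{t\to\infty}\sup_{x\ge ct}|u-P|\le\rho$. Let $\rho\to0$. Finally, along a selection with $x(t)\ge ct$ we get $P\to\omega<1$, so $U$ stays bounded.
\end{proof}

Above the threshold we use initial functions that are nearly constant and are decreasing on a long interval.

\begin{lemma}\label{lem:inst}
Let $\chi>\chT$, and let $k>0$ satisfy $\sigma(k)=\sigma_*$. There are $\rho,C>0$ with the following property. Let $\Lambda>1$ be large enough, let $h>0$ be small enough depending on $\Lambda$, and put $T=\ln(1/h)$ and $\ell=T^2$. Then for some $\eps\in(0,Ch^{3\sigma_*\Lambda/4}]$, the solution with initial function
\begin{equation}\label{seed}
h+\eps\big(\cos kx-4k\ell\sin(x/\ell)\big)
\end{equation}
satisfies $|u(x,\Lambda T)-1-\rho\cos kx|\le\rho/4$ for all $x\in\R$.
\end{lemma}

\begin{proof}
Let $D=|1-k^2-\sigma_*|$, and assume $\Lambda\sigma_*\ge\max\{24,4D\}$. Put $t_1=\Lambda T$ and $\gamma=2\sigma_*/3$. Let $\bar u(t)=(1+(h^{-1}-1)e^{-t})^{-1}$ be the homogeneous solution starting from $h$. Then $w=u-\bar u$ solves
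\[
w_t=(1-\bar u)(w_{xx}+w)+\bar u\,\mathcal Lw+\mathcal N(w).
\]
The propagator of the linear part is $S(t,s)=e^{A}e^{A\partial_x^2}e^{B\mathcal L}$, where
\[
A=A(s,t)=\int_s^t(1-\bar u),\qquad B=B(s,t)=t-s-A(s,t).
\]
For $0\le s\le t\le t_1$,
\begin{equation}\label{A}
e^{A(s,t)}=\frac{\bar u(t)}{\bar u(s)}\le1+e^{T-s}\le2e^{(t_1-s)/\Lambda}.
\end{equation}
One of $A,B$ is at least $(t-s)/2$. So Lemma \ref{lem:sg} with $\sigma'=9\sigma_*/8$ gives
\begin{equation}\label{S}
\|S(t,s)\mathcal N(w)\|\le C\big(1+(t-s)^{-1/2}\big)e^{\sigma_*(t_1-s)/24+9\sigma_*(t-s)/8}\|w\|^2,
\end{equation}
with $C$ independent of $h$ and $\Lambda$.

The operator $S(t,0)$ multiplies a mode of wave number $\xi$ by
\[
m_\xi(t)=\exp\big((1-\xi^2)A(0,t)+\sigma(\xi)B(0,t)\big).
\]
Set $\eps=\rho/m_k(t_1)$, with $\rho\le1$ to be chosen. By \eqref{A}, for $t\le t_1$,
\[
\eps m_k(t)\le\rho e^{-\sigma_*(t_1-t)+DA(t,t_1)}\le2^D\rho e^{-3\sigma_*(t_1-t)/4}.
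\]
Taking $t=0$ gives the stated bound on $\eps$. In particular \eqref{seed} is positive for small $h$. For the slow mode, $\sigma(1/\ell)<0$ when $h$ is small, so $m_{1/\ell}\le e^T$. As $\sigma_*t_1/12\ge2T$, for small $h$ we obtain
\[
4k\ell\eps\,m_{1/\ell}(t)\le CT^2e^{-T}\rho e^{-\gamma t_1}\le\frac\rho{16}e^{-\gamma(t_1-t)}.
\]

Let $H=2^D+1$, and suppose that $\|w(s)\|\le H\rho e^{-\gamma(t_1-s)}$ for $0\le s\le t$. By \eqref{S}, the nonlinear term in Duhamel's formula at time $t$ is at most
\[
CH^2\rho^2e^{-\gamma(t_1-t)}\int_0^t\big(1+(t-s)^{-1/2}\big)e^{-\sigma_*(t-s)/6}ds\le C_0H^2\rho^2e^{-\gamma(t_1-t)}.
\]
Fix $\rho$ with $C_0H^2\rho\le1/16$. Then
\[
\|w(t)-\eps m_k(t)\cos kx\|\le\frac\rho8e^{-\gamma(t_1-t)},
\]
which strictly improves the assumed bound. By continuity, this inequality holds up to $t=t_1$. Since $\eps m_k(t_1)=\rho$ and $1-\bar u(t_1)\le h^{\Lambda-1}$, the lemma follows.
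\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}\,{\rm(ii)}]
Fix $\Lambda$ as in Lemma \ref{lem:inst} with $3\sigma_*\Lambda/4>1+1/p$. Let $f>0$ be smooth, bounded and nonincreasing, with $f(x)=x^{-p}$ for $x\ge1$. For large $j$ put $x_j=4^j$ and $h_j=x_j^{-p}$. Let $T_j,\ell_j,\eps_j$ be given by Lemma \ref{lem:inst} for $h=h_j$, and let $t_j=\Lambda T_j$. Then
\[
x_j=e^{t_j/(p\Lambda)},\qquad \eps_j=o(h_j/x_j),\qquad t_j=o(\ell_j),\qquad \ell_j=o(x_j).
\]
Let $f_j$ be the function \eqref{seed}, translated by $x_j$. The intervals $I_j=[x_j-\ell_j,x_j+\ell_j]$ are disjoint, and on $I_j$ we have $f_j'\le k\eps_j(1-4\cos1)<0$.

Choose smooth cutoffs $\zeta_j$ supported in $I_j$ and equal to $1$ for $|x-x_j|\le\ell_j-1$. We take them monotone on each of the two remaining unit intervals, and bounded in $C^2$ uniformly in $j$. Define
\[
u_0=f+\sum_{j\ge j_0}\zeta_j(f_j-f),
\]
with $j_0$ large. On the two unit intervals, $|f-h_j|\ge c\ell_jh_j/x_j$, while $|f_j-h_j|\le C\ell_j\eps_j$. So $f_j<f$ on the left interval and $f_j>f$ on the right one. Hence, on $I_j$,
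\[
u_0'=(1-\zeta_j)f'+\zeta_jf_j'+\zeta_j'(f_j-f)<0 .
\]
Moreover $f/h_j\to1$ uniformly on $I_j$, and $\|f_j-f\|_{C^2(I_j)}=o(h_j)$. Thus $x^pu_0(x)\to1$, and $u_0$ satisfies \eqref{front} and \eqref{slow}.

Let $u_j$ be the solution with initial function $f_j$. By Lemma \ref{lem:bd}, for $|x-x_j|\le\ell_j/2$,
\[
|u(x,t_j)-u_j(x,t_j)|\le Ce^{Nt_j-\delta_0(\ell_j/2-1)}\to0 .
\]
With Lemma \ref{lem:inst} this gives the asserted estimate for large $j$, with $\theta=1/(p\Lambda)$. If $1-\rho/2\le\omega<1$, then $E_\omega(t_j)$ contains a point within $\pi/k$ of $x_j$. At that point $u_0=(1+o(1))e^{-t_j/\Lambda}$, which violates \eqref{WX} for $\epsilon<1-1/\Lambda$.
\end{proof}

It remains to study property (a) of Theorem \ref{th3}. The ranges $0<\chi<\frac12$ and $0<\chi<4\sqrt\lambda$ below are familiar from convergence results, see \cite{TW,SS} and \cite{HZ} respectively. We adapt those arguments to entire solutions.

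\begin{lemma}\label{lem:liou}
Let $u$ be an entire solution with $\inf u>0$. Then $u\equiv1$ if $\chi<\max\{\frac12,4\sqrt\lambda\}$. For any $\chi$, $u\equiv1$ if $u\ge1$.
\end{lemma}

\begin{proof}
Let $0<\chi<\frac12$, $M=\sup u$ and $m=\inf u$. Some limit of translates of $u$ attains the maximum $M$, and satisfies $\lambda v\ge m$. By \eqref{eq}, $(1-\chi)M+\chi m\le1$. Similarly $(1-\chi)m+\chi M\ge1$. Subtracting gives $(1-2\chi)(M-m)\le0$, so $M=m=1$.

In the remaining cases, let $\varphi=1/\cosh(\delta x)$ with $\delta$ small, and put $w=u-1$, $V=K*w$ and $\psi=\ln u$. By \eqref{Kf}, $\int\varphi(V^2+V_x^2)\le C\int\varphi w^2$, with $C$ independent of $\delta$. Set $\mathcal D=\int\varphi(\psi_x^2+w^2)$. Integration by parts gives
\begin{align*}
\frac d{dt}\int\varphi(w-\psi)&=-\mathcal D+\chi\int\varphi\psi_xV_x-\int\varphi'w(\psi_x-\chi V_x)\\
&\le-(1-C\delta)\mathcal D+\chi\int\varphi\psi_xV_x .
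\end{align*}

Suppose $0<\chi<4\sqrt\lambda$. From $w^2=(\lambda V-V_{xx})^2\ge-4\lambda VV_{xx}$ we get $\int\varphi V_x^2\le(\frac1{4\lambda}+C\delta)\int\varphi w^2$. Since $\psi_xV_x\le\psi_x^2/(4\sqrt\lambda)+\sqrt\lambda V_x^2$,
\[
\chi\int\varphi\psi_xV_x\le\Big(\frac\chi{4\sqrt\lambda}+C\delta\Big)\mathcal D .
\]

Suppose $\chi\le0$, and let $F=u\ln u-u+1$, so that $0\le F\le w^2$. By convexity, $\psi(x)(u(x)-u(y))\ge F(x)-F(y)$. Hence $-\psi V_{xx}\ge F-\lambda K*F$. Using $\varphi-\lambda K*\varphi=-K*\varphi''$ and $|\psi|\le C|w|$, we obtain
\[
\int\varphi\psi_xV_x\ge-\int F\,K*\varphi''-\int\varphi'\psi V_x\ge-C\delta\mathcal D .
\]

In both cases $0\le w-\psi\le Cw^2$ shows that, for small $\delta$, the function $J(t)=\int\varphi(w-\psi)\ge0$ satisfies $J'\le-cJ$. As $J$ is bounded on $\R$, it vanishes, and $u\equiv1$.

Finally, if $w\ge0$, then
\[
\frac d{dt}\int\varphi w=\int\varphi''w+\chi\int\varphi'uV_x-\int\varphi uw\le-(1-C\delta)\int\varphi w ,
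\]
and we conclude in the same way.
\end{proof}

The next lemma is a standard bifurcation computation; see \cite{WYG} for related ones.

\begin{lemma}\label{lem:bif}
If $\lambda\ge144$, there is a nonconstant positive periodic steady state for every $\chi<\chT$ close enough to $\chT$.
\end{lemma}

\begin{proof}
Let $s=\sqrt\lambda$ and $k=\sqrt s$, and work with even $2\pi/k$-periodic functions. At $\chi=\chT=(1+s)^2$, the kernel of $\mathcal L$ is spanned by $\cos kx$, and $\partial_\chi\sigma(k)=1/(1+s)\neq0$. The theorem on bifurcation from a simple eigenvalue \cite{CR} gives a smooth curve $(\chi(A),w(A))$ of solutions of $\mathcal Lw+\mathcal N(w)=0$ through $(\chT,0)$. We parametrize it by the coefficient $A$ of $\cos kx$ in $w$. At $\chi=\chT$,
\[
\mathcal N(\cos kx)=-\tfrac12+(s+\tfrac12)\cos2kx,\qquad \sigma(0)=-1,\qquad \sigma(2k)=-\frac{9s}{s+4}.
\]
Hence $\chi'(0)=0$ and $w=A\cos kx+A^2(\alpha_0+\alpha_2\cos2kx)+O(A^3)$, with
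\[
\alpha_0=-\frac12,\qquad \alpha_2=\frac{(2s+1)(s+4)}{18s}.
\]
The coefficient of $\cos kx$ in the equation now gives $(\chi(A)-\chT)/(1+s)+c_3A^2=O(A^3)$, where
\[
c_3=(s-1)\alpha_0+\Big(\frac{(1+s)^2}{s+4}-\frac{s+3}2\Big)\alpha_2=\frac{2s^3-23s^2-5s-10}{36s}.
\]
For $s\ge12$ we have $c_3>0$. So $\chi(A)$ covers an interval to the left of $\chT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Assume (a). Suppose that $|u-P|(x_j,t_j)\ge\rho>0$ with $t_j\to\infty$. By \eqref{main0}, $U(x_j,t_j)\to\infty$. By Lemma \ref{lem:mod}\,(i), $U(\cdot+x_j,\cdot+t_j)\to\infty$ locally uniformly, so $P(x_j,t_j)\to1$. By Lemma \ref{lem:low}, any limit of the translates of $u$ is an entire solution with positive infimum, and hence equals $1$. This contradiction proves (b).

If (b) holds, every selection is a front selection, and (c) follows from \eqref{loc}.

Now suppose that (a) fails, and let $u^*\not\equiv1$ be an entire solution with $\inf u^*>0$. By Lemma \ref{lem:liou} and a translation, we may assume $u^*(0,0)<\omega<1$ for some $\omega$. Put $y_j=-4^j$. Since $u^*$ is uniformly Lipschitz and bounded below, there is $u_0$ satisfying \eqref{front} and \eqref{slow} such that, for all large $j$,
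\[
u_0(x)=u^*(x-y_j,-j)\ \text{ if }|x-y_j|\le j^2,\qquad u_0(x)=1\ \text{ if }|x-2y_j|\le j^2 .
\]
By \eqref{speed}, $u(y_j,j)\to u^*(0,0)$ and $u(2y_j,j)\to1$. So for large $j$ the set $E_\omega(j)$ meets $(-\infty,0)$, where $u_0$ is bounded away from zero. Thus (c) fails, and the three statements are equivalent.

The assertions about the range of $\chi$ follow from Lemma \ref{lem:liou}, Theorem \ref{th2}\,(ii) and Lemma \ref{lem:bif}.
\end{proof}

\end{document}
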